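\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\bdry}{\partial_{\infty}}
\newcommand{\bdryT}{\partial_{\mathrm{Tits}}}

\title[A short proof of Ruane's theorem]{A short proof of Ruane's theorem on CAT(0) groups with specified boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruane's description of the CAT(0) spaces and groups whose visual boundary is the suspension of a Cantor set. The splitting of the space comes from one limit of geodesic rays and uses none of the structure theory of individual isometries.
\end{abstract}

\maketitle

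\section{Introduction}

Let $G$ be a group acting geometrically on a proper $\cat(0)$ space $X$. How much of $X$ and $G$ can be read off from the topology of the visual boundary $\bdry X$? A circle leaves room for two geometries, those of $\mathbb E^2$ and $\mathbb H^2$. The suspension $\Sigma C$ of a Cantor set $C$ occurs for $X=T\times\R$, where $T$ is the $4$-valent tree, and Ruane \cite{Ruane} showed that every example with this boundary resembles that one.

The difficulty is that the hypothesis concerns the visual topology, whereas product splittings are reflected in the Tits metric. Nothing in the hypothesis says that the two poles of $\Sigma C$ are joined by a geodesic line. Finding that line is the hard step in \cite{Ruane}. Here we find it in a few lines, and we reprove the three theorems of that paper in full.

The first concerns the circle. We include it for completeness; the other two will not depend on it. We say that $X$ has \emph{extendable geodesics} if each geodesic segment lies on a geodesic line.

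\medskip\noindent
{\bf Theorem \ref{circle}.} {\sl Let $G$ act geometrically on a $\cat(0)$ space $X$ with extendable geodesics, and let $\bdry X$ be a circle. Then exactly one of the following holds.
\begin{enumerate}
\item $X$ is isometric to $\mathbb E^2$, and $G$ acts as a Bieberbach group and is virtually $\Z^2$.
\item $X$ is quasi-isometric to $\mathbb H^2$, and the action of $G$ on $\bdry X$ is topologically conjugate to that of a Fuchsian group.
\end{enumerate}}

\medskip
The second is the main theorem.

\medskip\noindent
{\bf Theorem \ref{main1}.} {\sl Let $G$ act geometrically on a $\cat(0)$ space $X$ with $\bdry X$ homeomorphic to $\Sigma C$. Then:
\begin{enumerate}
\item $\bdryT X$ is isometric to the spherical suspension of an uncountable discrete space.
\item Some closed, convex, $G$-invariant subset $X'\subset X$ splits as $Y\times\R$, and $X'=X$ if $X$ has extendable geodesics.
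\item $Y$ is a $\cat(0)$ space and $\bdry Y$ is a Cantor set.
\end{enumerate}}

\medskip
The third identifies the group.

\medskip\noindent
{\bf Theorem \ref{main2}.} {\sl Let $G$ act geometrically on a $\cat(0)$ space $X$ with $\bdry X$ homeomorphic to $\Sigma C$. Then $G$ has a subgroup of finite index isomorphic to $F\times\Z$, with $F$ a nonabelian free group.}

\medskip
Ruane's proof of Theorem \ref{main1} finds a flat plane by means of Swarup's cut point theorem \cite{Swarup}, and then makes a case analysis of the minimal set of a hyperbolic isometry. That analysis uses Theorem \ref{circle}, her description of fixed sets at infinity \cite{RuaneDyn}, and Swenson's theorems on intersections of convex subgroups and on elements of infinite order \cite{Swenson}.

The shortest route we know in the later literature is that of Papasoglu--Swenson \cite[Lemma 26]{PS} and Chao--Swenson \cite[Section 3]{CS}. A subgroup of index at most two fixes a pole. The same results of \cite{RuaneDyn,Swenson} give this subgroup a central element of infinite order, and the minimal set of that element splits. Part of this chain can be replaced by Hosaka's elementary proof that the center is infinite \cite[Lemma 2.4]{Hosaka}, but one must still extract a hyperbolic element and invoke the structure of its minimal set. The principle that a fixed point at infinity forces a splitting goes back to Burger--Schroeder \cite{BS} and Adams--Ballmann \cite[Corollary 2.7]{AB}.

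We also start from the fixed pole, but we pass from it to the line directly (Lemma \ref{key}). Two known devices are involved. One is the pigeonhole argument on conjugates used by Hosaka. The other is to translate a ray backwards and take a limit; see \cite[Proposition 7.1]{CM} and \cite[Section 5]{Bosche} for related arguments at a fixed point at infinity. Our observation is that if both are carried out along the same sequence, then the whole group moves the limiting line parallel to itself. As a result, the proof of Theorem \ref{main1} needs no flat planes, hyperbolic groups, elements of infinite order or minimal sets. The only structure theorem it uses is that a family of parallel lines fills out a product.

For Theorem \ref{main2} we do use a minimal set and, as in \cite{Ruane}, the fact that a hyperbolic group with Cantor set boundary is virtually free. A short count replaces Swenson's theorem on elements of infinite order. The splitting of central extensions of free groups replaces the theorem of Bridson and the cohomological argument used in \cite[Section 4]{Ruane}.

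Finally, the method needs a finite orbit in the boundary. It therefore says nothing about the join of two Cantor sets, for which we refer to \cite{CS}.

\section{CAT(0) preliminaries}

All $\cat(0)$ spaces are assumed proper, and geodesics have unit speed. The facts recalled here are standard, and our reference is Bridson--Haefliger \cite{BH}.

\begin{defn}[Geometric action]
An isometric action of $G$ on $X$ is \emph{geometric} if it is cocompact and proper. Properness means that $\{g\in G: d(gx,x)\le r\}$ is finite for all $x\in X$ and $r\ge0$.
\end{defn}

A group with such an action is finitely generated \cite[I.8.19]{BH}, and its subgroups of finite index also act geometrically.

\begin{defn}[Boundaries]
Two rays $c,c'$ are \emph{asymptotic} if $d(c(t),c'(t))$ is bounded. Each asymptoty class contains exactly one ray issuing from a given point. The \emph{visual boundary} $\bdry X$ is the set of classes, topologized by uniform convergence on compact sets of the rays from a basepoint. The \emph{angular metric} on this set is given by
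\begin{equation}\label{angle}
2\sin\frac{\angle(c(\infty),c'(\infty))}{2}=\lim_{t\to\infty}\frac{d(c(t),c'(t))}{t},\qquad 0\le\angle\le\pi
\end{equation}
\cite[II.9.8]{BH}. The \emph{Tits boundary} $\bdryT X$ is the same set with the associated length metric $Td$.
\end{defn}

The space $\bdry X$ is compact and metrizable, and isometries of $X$ act on it by homeomorphisms. A path that is continuous for $\angle$ is continuous in $\bdry X$ \cite[II.9.7]{BH}. If $A\subset X$ is nonempty, closed and convex, then $\bdry A$ is a subspace of $\bdry X$, and the distance to $A$ is a convex function along every geodesic \cite[II.2.5]{BH}.

\begin{defn}[Suspension]
For a compact space $Z$, the suspension $\Sigma Z$ is obtained from $Z\times[0,\pi]$ by collapsing each end to a point, called a \emph{pole}; $\Sigma\varnothing$ consists of the two poles. The image of $\{\zeta\}\times[0,\pi]$ is a \emph{meridian}.
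\end{defn}

\begin{remark}\label{product}
Suppose $Y\times\R$ is a closed convex subset of $X$. The rays in $Y\times\R$ from a basepoint $(y,0)$ are the two vertical ones and the rays $t\mapsto(\rho(t\sin\theta),\,t\cos\theta)$, where $\rho$ is a ray in $Y$ from $y$ and $0<\theta<\pi$. This identifies $\bdry(Y\times\R)$ with $\Sigma(\bdry Y)$ \cite[II.8.11]{BH}, and the poles are the ends of the $\R$ factor. By \eqref{angle}, points $(\zeta,\theta)$ and $(\zeta,\theta')$ of one meridian make angle $|\theta-\theta'|$.
\end{remark}

Two lines $\ell,\ell'\colon\R\to X$ are \emph{parallel} if $d(\ell(t),\ell'(t))$ is bounded, that is, if they have the same ordered pair of endpoints.

\begin{thm}[{\cite[II.2.14]{BH}}]\label{lines}
The union $P(\ell)$ of the lines parallel to $\ell$ is convex. It splits isometrically as $Y\times\R$, where $Y$ is convex and the lines $\{y\}\times\R$ are parallel to $\ell$.
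\end{thm}

By the Arzel\`a--Ascoli theorem $P(\ell)$ is closed. Hence so is $Y$, which is therefore a proper $\cat(0)$ space.

The remaining two results are not used for Theorem \ref{main1}.

\begin{thm}[{Flat Plane Theorem, \cite[III.$\Gamma$.3.1]{BH}}]\label{flat}
If $G$ acts geometrically on a $\cat(0)$ space $X$ containing no isometric copy of $\mathbb E^2$, then $G$ is word hyperbolic. Its Gromov boundary is then equivariantly homeomorphic to $\bdry X$ \cite[III.H.3]{BH}.
\end{thm}

\begin{thm}\label{hyp}
Let $G$ be a word hyperbolic group.
\begin{enumerate}
\item If $\partial G$ is a Cantor set, then $G$ has a nonabelian free subgroup of finite index \cite{Stallings,GH}.
\item If $\partial G$ is a circle, then $G$ acts geometrically on $\mathbb H^2$, and its actions on $\partial G$ and $\bdry\mathbb H^2$ are topologically conjugate \cite{Tukia,Gabai,CJ}.
\end{enumerate}
\end{thm}

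\section{Geometric results}

We begin with two easy lemmas. The first is also in \cite{Ruane}. The second uses local connectivity to recognize the poles, as is done in \cite{Ruane,CS}.

\begin{lemma}\label{all}
Let $A$ be a nonempty closed convex subset of a $\cat(0)$ space $X$.
\begin{enumerate}
\item If $A$ is invariant under a cocompact group of isometries, then $\bdry A=\bdry X$.
\item If $\bdry A=\bdry X$ and $X$ has extendable geodesics, then $A=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in A$. In case (1), the distance to $A$ is bounded on $X$. Along a ray from $a$ it is a bounded, nonnegative, convex function vanishing at $0$, so the ray lies in $A$. In case (2), every ray from $a$ lies in $A$ by uniqueness of the ray from $a$ in each class, and these rays cover $X$.
\end{proof}

\begin{lemma}\label{poles}
Let $Z$ be compact and metrizable, and let $h\colon\Sigma Z\to\Sigma C$ be a homeomorphism. Then $h$ takes poles to poles, and $Z$ is homeomorphic to $C$.
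\end{lemma}

\begin{proof}
Each pole of $\Sigma Z$ has arbitrarily small connected neighborhoods, namely cones. No point of $C\times(0,\pi)$ has this property, since a connected subset of $C\times(0,\pi)$ lies in one fiber $\{\eta\}\times(0,\pi)$, and fibers have empty interior. So $h$ takes the two poles to the two poles and restricts to a homeomorphism $Z\times(0,\pi)\to C\times(0,\pi)$.

The image of $\{\zeta\}\times(0,\pi)$ is connected, so it lies in a single fiber $\{f(\zeta)\}\times(0,\pi)$. It is closed in that fiber and homeomorphic to an open interval, so it is the whole fiber. Hence $f\colon Z\to C$ is a bijection. It is continuous, being the first coordinate of $h(\,\cdot\,,\pi/2)$, so by compactness it is a homeomorphism.
\end{proof}

\begin{thm}\label{circle}
Let $G$ act geometrically on a $\cat(0)$ space $X$ with extendable geodesics, and let $\bdry X$ be a circle. Then exactly one of the following holds.
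\begin{enumerate}
\item $X$ is isometric to $\mathbb E^2$, and $G$ acts as a Bieberbach group and is virtually $\Z^2$.
\item $X$ is quasi-isometric to $\mathbb H^2$, and the action of $G$ on $\bdry X$ is topologically conjugate to that of a Fuchsian group.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ contains a flat plane $E$, then the circle $\bdry E$ is all of the circle $\bdry X$, so $X=E$ by Lemma \ref{all}(2). Bieberbach's theorem then gives (1); the finite kernel of the action does no harm, as a finite-by-$\Z^2$ group is virtually $\Z^2$. If $X$ contains no flat plane, then Theorems \ref{flat} and \ref{hyp}(2) give (2). The cases are exclusive because $\mathbb E^2$ and $\mathbb H^2$ are not quasi-isometric.
\end{proof}

\begin{thm}\label{main1}
Let $G$ act geometrically on a $\cat(0)$ space $X$ with $\bdry X$ homeomorphic to $\Sigma C$. Then:
\begin{enumerate}
\item $\bdryT X$ is isometric to the spherical suspension of an uncountable discrete space.
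\item Some closed, convex, $G$-invariant subset $X'\subset X$ splits as $Y\times\R$, and $X'=X$ if $X$ has extendable geodesics.
\item $Y$ is a $\cat(0)$ space and $\bdry Y$ is a Cantor set.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N,S\in\bdry X$ be the poles. By Lemma \ref{poles} with $Z=C$, the group $G$ preserves $\{N,S\}$, so a subgroup $\Gamma$ of index at most two fixes $N$. Lemma \ref{key} below provides a line $\ell$ that is parallel to all of its $\Gamma$-translates. Thus the closed convex set $X'=P(\ell)=Y\times\R$ is $\Gamma$-invariant.

By Lemma \ref{all} we have $\bdry X=\bdry X'=\Sigma(\bdry Y)$, and $X'=X$ if geodesics are extendable. By Lemma \ref{poles}, $\bdry Y$ is a Cantor set and the ends of $\ell$ are $N$ and $S$. So $X'$ is the union of all lines with ends $\{N,S\}$, and is therefore invariant under all of $G$. This proves (2) and (3).

For (1), use the coordinates of Remark \ref{product}. Each meridian is a geodesic for $\angle$, so $Td((\zeta,\theta),(\zeta,\theta'))=|\theta-\theta'|$. Now let $\zeta\ne\zeta'$. An $\angle$-continuous path from $(\zeta,\theta)$ to $(\zeta',\theta')$ is continuous in $\Sigma(\bdry Y)$, so it meets a pole because $\bdry Y$ is totally disconnected. Its length is therefore at least
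\[
\min\{\theta+\theta',\ 2\pi-\theta-\theta'\},
\]
and a path along the two meridians attains this bound. These are the distances in the spherical suspension of the uncountable set $\bdry Y$ with distinct points at distance $\pi$.
\end{proof}

It remains to construct the line. The last sentence of the following lemma is due to Hosaka \cite[Lemma 2.4]{Hosaka} and is needed only in the next section.

\begin{lemma}\label{key}
Let $\Gamma$ act geometrically on a $\cat(0)$ space $X$ and fix a point of $\bdry X$. Then there is a line $\ell$ such that $\gamma\ell$ is parallel to $\ell$ for every $\gamma\in\Gamma$. Moreover, the center of $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
Let $c$ be a ray to the fixed point and put $x_0=c(0)$. For each $\gamma\in\Gamma$ the number $K_\gamma=\sup_{t\ge0} d(\gamma c(t),c(t))$ is finite. By cocompactness there are a constant $D$ and elements $g_n\in\Gamma$ with $d(g_nc(n),x_0)\le D$ for all $n\in\mathbb N$. The rays $c_n(t)=g_nc(n+t)$, defined for $t\ge-n$, satisfy
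\begin{equation}\label{bound}
d\big(g_n\gamma g_n^{-1}c_n(t),\,c_n(t)\big)=d\big(\gamma c(n+t),\,c(n+t)\big)\le K_\gamma .
\end{equation}
Taking $t=0$ shows that $g_n\gamma g_n^{-1}$ moves $x_0$ by at most $K_\gamma+2D$. By properness, for fixed $\gamma$ these conjugates take only finitely many values. Pass to a subsequence on which $g_n\gamma g_n^{-1}$ is constant for each $\gamma$ in a finite generating set. Then all the $g_n$ induce the same automorphism $\alpha(\gamma)=g_n\gamma g_n^{-1}$ of $\Gamma$.

Since $c_n(0)$ stays bounded, the Arzel\`a--Ascoli theorem gives a further subsequence on which $c_n$ converges to a line $\ell$. In the limit, \eqref{bound} reads
\[
d\big(\alpha(\gamma)\ell(t),\,\ell(t)\big)\le K_\gamma\qquad\text{for all }t\in\R .
\]
As $\alpha$ is onto, every $\Gamma$-translate of $\ell$ is parallel to $\ell$.

Finally, $g_m^{-1}g_n$ is central for all $m,n$ in the subsequence. There are infinitely many distinct $g_n$, because $d(g_nx_0,x_0)\ge n-D$.
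\end{proof}

\section{Group theory consequences}

For an isometry $z$ of $X$, let $|z|=\inf_x d(zx,x)$, and let $\Min(z)$ be the set where the infimum is attained. We use the following standard description.

\begin{thm}[{\cite[II.6.2, II.6.8, II.6.10]{BH}}]\label{minset}
Let $\Gamma$ act geometrically on a $\cat(0)$ space $X$, and suppose $z\in\Gamma$ has no fixed point in $X$. Then $|z|>0$, and $\Min(z)$ is a nonempty closed convex set that splits as $W\times\R$, with $z(w,t)=(w,t+|z|)$. Every isometry commuting with $z$ preserves $\Min(z)$, and acts on it as the product of an isometry of $W$ and a translation of $\R$.
\end{thm}

\begin{thm}\label{main2}
Let $G$ act geometrically on a $\cat(0)$ space $X$ with $\bdry X$ homeomorphic to $\Sigma C$. Then $G$ has a subgroup of finite index isomorphic to $F\times\Z$, with $F$ a nonabelian free group.
\end{thm}

\begin{proof}
Let $\Gamma$ again be the subgroup of index at most two that fixes the poles. Choose $x_0\in X$ and $D$ so that every $\Gamma$-orbit comes within $D$ of $x_0$. A central element of $\Gamma$ that fixes a point fixes its whole orbit, and so moves $x_0$ by at most $2D$. By properness there are only finitely many such elements. The center is infinite by Lemma \ref{key}, so some central $z\in\Gamma$ has no fixed point.

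By Theorem \ref{minset}, $z$ has infinite order and $\Min(z)=W\times\R$ is $\Gamma$-invariant. Lemmas \ref{all} and \ref{poles} show that $\bdry W$ is a Cantor set. The quotient $Q=\Gamma/\langle z\rangle$ acts on $W$ by isometries, and it acts cocompactly because $\Gamma$ is cocompact on $W\times\R$. The action is also proper. Indeed, if a coset $\gamma\langle z\rangle$ moves $w\in W$ by at most $r$, then one of its elements moves $(w,0)$ by at most $r+|z|$, and only finitely many elements of $\Gamma$ do so.

Since $\bdry W$ contains no circle, $W$ contains no flat plane. By Theorems \ref{flat} and \ref{hyp}(1), $Q$ has a nonabelian free subgroup $F$ of finite index. The preimage of $F$ in $\Gamma$ has finite index in $G$ and is a central extension of $F$ by $\langle z\rangle\cong\Z$. Lifting a free basis of $F$ splits the extension, so this preimage is isomorphic to $F\times\Z$.
\end{proof}

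\end{document}
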